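\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bA}{\bar{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Div}{Div}

\title{Saffman's dispersion law for Stokes flow and advective transport\\ in planar perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the homogenized dispersion coefficient of a solute carried by Stokes flow through a planar porous medium, in the limit of large P\'eclet number $\Pe$. Saffman, and later Koch and Brady, predicted that the longitudinal coefficient grows like $\Pe\ln\Pe$. We prove a lower bound of this order for every arrangement of analytic grains, periodic or random, and for every flow direction. For periodic media without stagnation points and with non-degenerate wall shear, which include all periodic arrays of sufficiently small discs, we prove the law with its exact constant. The constant is an explicit functional of the wall shear stress. After averaging over any arc of flow directions it has the value predicted by independent encounters with the grains, while for a typical single direction it is exactly half as large. We also determine the order of the coefficient uniformly in the direction. For one grain per cell, its upper growth exponent is $2-3/(\mu+1)$, where $\mu$ is the irrationality exponent of the slope of the Darcy velocity. The proofs use a change of variables which straightens the Stokes flows of all directions at once, and an explicit corrector for the boundary layer and the wake of a grain.
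\end{abstract}

\noindent\textbf{Keywords:} Homogenization, Stokes equation, hydrodynamic dispersion, large P\'eclet number, boundary layer, small divisors

\section{Introduction}

A solute carried by a fluid through a porous medium spreads much faster than by molecular diffusion alone. This effect, called dispersion, limits the resolution of chromatographic columns and governs the size of contaminant plumes in groundwater. Its strength depends on the P\'eclet number $\Pe$ of a single pore. For the layers with period $\eps$ and thickness $\eps^\alpha$ studied by Gahn and Revnic \cite{GR}, this number is of order $\eps^{1-\alpha}$ and tends to zero, so that the Stokes velocity does not enter the effective diffusion. For fixed $\Pe>0$ it does, and homogenization leads to Brenner's formula for the dispersion tensor \cite{Brenner,AR,AMP}. However, the formula does not reveal how the longitudinal coefficient $D_L$, measured in units of the molecular diffusivity, depends on $\Pe$. Most macroscopic models postulate linear growth \cite{Scheidegger}. Using a network of capillaries, Saffman \cite{Saffman59,Saffman60} predicted instead growth of order $\Pe\ln\Pe$. Koch and Brady \cite{KB} obtained the same law by formal asymptotics for dilute beds of spheres, and traced the logarithm to the no-slip condition. To our knowledge, neither an upper nor a lower bound of this order has been derived rigorously from the Stokes equations.

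In this paper we prove the law for planar flows, that is, for flow across cylindrical inclusions. The lower bound $D_L\ge c\,\Pe\ln\Pe$ is local and needs no assumption on the arrangement of the grains. Hence the linear law is never the correct asymptotics in the plane. A matching upper bound needs an assumption, because a single eddy makes $D_L$ of order $\Pe^2$. For periodic media without stagnation points and with non-degenerate wall shear we show
\[
 D_L\sim \frac{\kappa}{3\theta^3}\,\Pe\ln\Pe\quad\text{for typical directions},\qquad
 D_L\sim \frac{2\kappa}{3\theta^3}\,\Pe\ln\Pe\quad\text{on average over directions}.
\]
Here $\theta$ is the porosity, and $\kappa$ is computed from the wall shear stress alone. Both statements follow from a formula for $D_L$ which also describes the directions where the growth is faster. We do not obtain upper bounds for ergodic random media, and we do not treat three-dimensional grains.

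The main difficulty is that the dissipation which defines $D_L$ does not take place in the classical boundary layer of thickness $\Pe^{-1/3}$. It is spread over thin wakes, which can pass many other grains before they disappear. We use the stream functions of two independent cell flows as new coordinates. Then the streamlines of all directions are straight lines, every grain collapses to a point, and the no-slip condition turns into a source with a singularity of order $-3/2$. The narrow part of the wake is resolved by an explicit corrector. For the remaining part we homogenize a second time, now along the streamlines, and arrive at a lattice sum with small divisors.

There is a large rigorous literature on effective diffusivities of periodic flows without obstacles. Bounded and quadratic behaviour, and the role of rational and irrational mean flows, are studied in \cite{BGW,MM,FP}. The law $\Pe^{1/2}$ for cellular flows is established in \cite{FP,Heinze,Koralov}. For periodic beds, Koch, Cox, Brenner and Brady \cite{KCBB} found formally that the growth is quadratic in special directions, and that the mechanisms caused by the no-slip condition persist in ordered media. Computations can be found in \cite{Salles}. Several of our tools have classical origins. The norm in Section~\ref{sec:apriori} is a form of the variational principles in \cite{FP}. Our coordinates are an analogue of the harmonic coordinates of Kozlov \cite{Kozlov}, and the wake is described in the von Mises variables of boundary layer theory. A factor two between typical and mean behaviour is also known for the variance in billiards with cusps \cite{BCD}.

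Section~\ref{sec:main} contains the model and the results. The lower bound is proved in Section~\ref{sec:lower}. In Section~\ref{sec:fluid} we construct the new coordinates and verify our hypothesis for small discs. In Section~\ref{sec:transport} we analyse the cell problem for the transport equation and derive the dispersion laws.

\subsection{Notations}

We write $\xi^\perp$ for the rotation of $\xi\in\R^2$ by $\pi/2$, and $\nabla^\perp f=(\nabla f)^\perp$. Once a direction $e\in\Sph$ is fixed, components and partial derivatives refer to the frame $(e,e^\perp)$, so that $\xi_1=e\cdot\xi$ and $\xi_2=e^\perp\cdot\xi$. We put $\nu:=1/\Pe$ and always assume that $\nu$ is small. Constants $c,C>0$ do not depend on $\nu$, and from Section~\ref{sec:fluid} on they do not depend on $e$, unless $e$ is fixed. The relation $f\asymp g$ means $cg\le f\le Cg$.

The periodicity cell is $Y:=\R^2/\Z^2$. Fourier coefficients are $\hat F(k):=\int_YF\ee^{-\ii k\cdot z}\dd z$, and $\Lambda:=2\pi\Z^2\setminus\{0\}$. Norms without index are $L^2$-norms. We fix a smooth function $\zeta\colon\R\to[0,1]$ with $\zeta=1$ on $[-1,1]$ and support in $(-2,2)$.

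\section{The microscopic model and main results}\label{sec:main}

\subsection{The microscopic domain}

The solid part of $Y$ consists of $N\ge1$ disjoint closed topological discs, the grains, with analytic boundaries $\Gamma_1,\dots,\Gamma_N$. The fluid part $Y_f$ is its complement, $\Gamma:=\partial Y_f$, and $\theta:=|Y_f|$. Near $\Gamma$ we use the arc length $s$ of the nearest boundary point and the distance $y$ to $\Gamma$ as coordinates. Then $\dd x=\mathfrak j\dd s\dd y$, where $\mathfrak j$ is affine in $y$ and $\mathfrak j(s,0)=1$.

\subsection{The fluid problem}

For $e\in\R^2$ let $(u_e,p_e)$ be the periodic Stokes flow with Darcy velocity $e$:
\begin{equation}\label{eq:stokes}
 -\Delta u_e+\nabla p_e=\mathrm{const},\quad \nabla\cdot u_e=0\ \text{ in }Y_f,\qquad u_e=0\ \text{ on }\Gamma,\qquad \int_{Y_f}u_e\dd x=e .
\end{equation}
The constant force is determined by the last condition, since the permeability tensor is invertible. We extend $u_e$ by zero and define the stream function on $\R^2$ by $\nabla\psi_e=u_e^\perp$ and $\psi_e(0)=0$. By linearity,
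\[
 \psi_e=e^\perp\cdot\Psi
\]
for a $C^1$-map $\Psi\colon\R^2\to\R^2$ such that $\Psi(x)-x$ is periodic. We call $\Psi$ the stream map and also regard it as a map of $Y$. On the $j$-th grain it has a constant value $z^j$. The wall shear stress is $\tau_e:=\partial_y^2\psi_e|_{y=0}$. Our sharp results use the following hypothesis.
\begin{enumerate}[label=(H)]
\item\label{H} For every $e\in\Sph$, the velocity $u_e$ has no zero in $Y_f$, and all zeros of $\tau_e$ on $\Gamma$ are simple.
\end{enumerate}
This is a condition on the two standard cell solutions and does not involve $\Pe$.

\begin{proposition}\label{prop:discs}
Let $x^1,\dots,x^N\in Y$ be distinct. If the grains are the discs with these centres and a sufficiently small radius, then \ref{H} holds.
\end{proposition}

\subsection{The transport problem}

Let $e\in\Sph$ and $u=u_e$. The concentration solves $\partial_tc+\Pe\,u\cdot\nabla c=\Delta c$ in the fluid, with no flux through the grains. On large scales it drifts with velocity $\Pe\,e/\theta$ and diffuses. The effective diffusivity in the direction $e$ is \cite{Brenner,AR,AMP}
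\[
 D_L(e,\Pe):=\frac1\theta\int_{Y_f}|e+\nabla\chi|^2\dd x,
\]
where $\chi$ is periodic, $-\Delta\chi+\Pe\,u\cdot(e+\nabla\chi)=\Pe/\theta$ in $Y_f$, and $e+\nabla\chi$ is tangent to $\Gamma$. The function $a:=\theta(e\cdot x+\chi)$ satisfies a homogeneous Neumann condition on the grains and
\begin{equation}\label{eq:age}
 u\cdot\nabla a-\nu\Delta a=1 .
\end{equation}
We work with the normalized coefficient
\[
 \cD(e,\Pe):=\frac{\theta^3D_L(e,\Pe)}{\Pe}=\nu\int_{Y_f}|\nabla a|^2\dd x .
\]
Our first result concerns a single grain. It uses neither periodicity nor a boundary condition for $a$.

\begin{theorem}\label{thm:lower}
Let $\Gamma_0$ be an analytic Jordan curve and $U=\{0<y<y_0\}$ an exterior collar of $\Gamma_0$. Let $u\not\equiv0$ be a Stokes flow in $U$ with constant force and $u=0$ on $\Gamma_0$. Then there is $c>0$ such that, for all large $\Pe$, every solution of \eqref{eq:age} in $U$ satisfies
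\[
 \int_U|\nabla a|^2\dd x\ge c\,\Pe\ln\Pe .
\]
In particular, $\liminf_{\Pe\to\infty}D_L/(\Pe\ln\Pe)>0$ for every periodic medium and every direction.
\end{theorem}

In a stationary random medium, $\theta^3D_L$ is the expected Dirichlet integral per unit area of a solution of \eqref{eq:age} with stationary gradient. Whenever such solutions exist, Theorem~\ref{thm:lower} and Fatou's lemma give the same lower bound for $D_L$. It suffices that a grain as in the theorem occurs with positive probability.

From now on we assume \ref{H}. We define
\begin{equation}\label{eq:kappa}
 I_{j,\pm}(e):=\int_{\Gamma_j\cap\{\pm\tau_e>0\}}\frac{\dd s}{\sqrt{|\tau_e|}},\qquad
 \kappa(e):=\frac14\sum_{j=1}^N\big(I_{j,+}^2+I_{j,-}^2\big).
\end{equation}
Let us explain the meaning of $\kappa$. A streamline separated from the $j$-th grain by a small flux $|\psi|$ needs a time of about $I_{j,\pm}/\sqrt{2|\psi|}$ to pass it. Diffusion cuts off this singularity at $|\psi|\approx\Pe^{-2/3}$. If successive delays were independent, then $\cD$ would be half their second moment with respect to the flux, which is $\frac23\kappa\ln\Pe$ to leading order. This is the planar form of the prediction in \cite{KB}. Our main result shows in which sense it is correct. Let $\cQ$ be the set of non-zero vectors $z^i-z^j+n$ with $1\le i,j\le N$ and $n\in\Z^2$.

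\begin{theorem}\label{thm:main}
Assume \ref{H} and let $\Pe\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item In measure with respect to $e\in\Sph$ we have
\[
 \frac{D_L(e,\Pe)}{\Pe\ln\Pe}\to\frac{\kappa(e)}{3\theta^3}.
\]
The same limit holds for every fixed $e$ with $\inf_{q\in\cQ}|q|\,|e^\perp\cdot q|>0$.
\item For every arc $\mathcal I\subset\Sph$ we have
\[
 \int_{\mathcal I}\frac{D_L(e,\Pe)}{\Pe\ln\Pe}\dd e\to\int_{\mathcal I}\frac{2\kappa(e)}{3\theta^3}\dd e .
\]
\item Let $N=1$. Let $\mu(e)\in[2,\infty]$ be the infimum of all $\mu'$ with $\inf_{k\in\Lambda}|k|^{\mu'-1}|e\cdot k|>0$. Then
\[
 \limsup_{\Pe\to\infty}\frac{\ln D_L(e,\Pe)}{\ln\Pe}=2-\frac3{\mu(e)+1}.
\]
Moreover, $\limsup D_L/(\Pe\ln\Pe)=\infty$ for almost every $e$.
\end{enumerate}
\end{theorem}

For $N=1$, the condition in (i) says that the slope of $e$ is badly approximable, which is true for every quadratic irrational. For irrational slopes, $\mu(e)$ is the irrationality exponent, so every exponent in $[1,2]$ occurs in (iii). The last assertion shows that convergence in measure in (i) cannot be improved to convergence almost everywhere.

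We deduce Theorem~\ref{thm:main} from a formula in which the transport problem no longer appears. With $\bA(e):=\int_{Y_f}|u_e|^2\dd x\asymp1$ we put
\begin{equation}\label{eq:S}
\begin{gathered}
 \hat\rho(k):=\int_{Y_f}\ee^{-\ii k\cdot\Psi(x)}\dd x,\qquad
 P(k):=\frac{\nu\bA|k|^2}{(e\cdot k)^2+\nu^2\bA^2|k|^4},\\
 S(e,\Pe):=\sum_{k\in\Lambda,\ |k|^2\le\Pe}|\hat\rho(k)|^2P(k).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:formula}
Assume \ref{H}.
\begin{enumerate}[label=(\roman*)]
\item For large $\Pe$ we have $\cD\asymp\ln\Pe+S$, uniformly in $e\in\Sph$.
\item For every $\eps>0$ there is a finite set $E_\eps$ of rational directions such that, on every compact subset of $\Sph\setminus E_\eps$ and for $\Pe$ large enough,
\[
 \Big|\cD-\frac\kappa6\ln\Pe-S\Big|\le\eps\,(\ln\Pe+S).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Eddies have to be excluded. A closed streamline in $\R^2$ lies in an annulus of closed streamlines. We test \eqref{eq:age} with a non-trivial function $\phi\ge0$ which is supported in this annulus and constant on streamlines. This gives $\int\phi=\nu\int\nabla a\cdot\nabla\phi$, and hence $D_L\ge c\,\Pe^2$.
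\end{remark}

\section{The lower bound for arbitrary grains}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Let $\psi$ be the stream function of $u$ with $\psi=0$ on $\Gamma_0$. It is biharmonic with zero Dirichlet data, and therefore analytic up to $\Gamma_0$ \cite{MN}. Hence $\psi=y^2m(s,y)$ with $m$ analytic, and the wall shear is $\tau=2m(\cdot,0)$. We will use several times that, for every function $\gamma$,
\begin{equation}\label{eq:bracket}
 u\cdot\nabla\gamma=\nabla\psi\cdot\nabla^\perp\gamma .
\end{equation}
The next lemma is only needed if $\tau$ has a multiple zero.

\begin{lemma}\label{lem:regular}
For small $b>0$ we have $\nabla\psi\ne0$ on $\{\psi=0,\ 0<y\le2b\}$.
\end{lemma}

\begin{proof}
Otherwise, common zeros of $m$ and $\nabla m$ accumulate at a point $x_0\in\Gamma_0$. We factor $m$ at $x_0$ into irreducible complex power series. A reduced plane curve has isolated singularities, so infinitely many of these points are zeros of one repeated factor. The lowest order part of this factor vanishes in a limit direction of the points. Thus the lowest order Taylor polynomial of $\psi$ at $x_0$ is divisible by $\ell_1^2\ell_2^2$, with real linear forms $\ell_1,\ell_2$.

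This polynomial is biharmonic and homogeneous of some degree $n+1\ge4$. Its angular part $f(\vartheta)$ solves a linear differential equation of order four, so $f$ has no fourfold zero. Hence we may assume that $f$ has double zeros at $0$ and at some $\vartheta\in(0,\pi)$. The solutions with a double zero at $0$ are spanned by
\[
 \sin n\vartheta\sin\vartheta\qquad\text{and}\qquad n\cos n\vartheta\sin\vartheta-\sin n\vartheta\cos\vartheta .
\]
Their Wronskian is $\sin^2n\vartheta-n^2\sin^2\vartheta$, as in the theory of corner flows \cite{Moffatt}. For an integer $n\ge2$ it is negative on $(0,\pi)$. Therefore $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\Phi\in C_0^\infty(1,2)$ with $\Phi\ge0$ and $\Phi\not\equiv0$. For $h\ge\nu$ and small $b$ we put
\[
 \phi:=h^{-1/2}\Phi'(\psi/h)\,\zeta(y/b),\qquad G:=h^{1/2}\Phi(\psi/h)\,\nabla^\perp[\zeta(y/b)].
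\]
Both have compact support in $\Sigma:=\{h<\psi<2h,\ y<2b\}$, and $u\cdot\nabla\phi=\nabla\cdot G$ by \eqref{eq:bracket}. Testing \eqref{eq:age} with $\phi$ gives $\int\phi=\int(G+\nu\nabla\phi)\cdot\nabla a$. With $\Sigma':=\Sigma\cap\{y>b\}$ we obtain
\begin{equation}\label{eq:test}
 \Big(\int\phi\Big)^2\le C\mathcal M\;\nu\int_\Sigma|\nabla a|^2,\qquad
 \mathcal M:=\frac{h\,|\Sigma'|}{\nu b^2}+\frac{\nu}{h^3}\int_\Sigma\zeta(y/b)^2|\nabla\psi|^2 .
\end{equation}
The same inequality holds with $-\psi$ in place of $\psi$, so we are free to change the sign of $\psi$.

\medskip\noindent\textbf{The case that all zeros of $\tau$ are simple:}
We may assume that $\tau>0$ somewhere. For small $y$ and all $t>0$ we have
\begin{equation}\label{eq:sublevel}
 |\{s:|m(s,y)|\le t\}|\le Ct .
\end{equation}
Let $\nu^{2/3}\le h\le c\nu^{1/2}$ with $c$ small, and choose $b:=(h^2/\nu)^{1/3}$. In $\Sigma$ we have $y\ge c\sqrt h$ and $|\nabla\psi|\le C(h/y+y^2)$. By \eqref{eq:sublevel}, the section of $\Sigma$ at height $y$ has length at most $Ch/y^2$. Therefore
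\[
 |\Sigma'|\le \frac{Ch}b,\qquad \int_\Sigma|\nabla\psi|^2\le C\int_{c\sqrt h}^{2b}\Big(\frac{h^2}{y^2}+y^4\Big)\frac h{y^2}\dd y\le C(h^{3/2}+hb^3),
\]
which gives $\mathcal M\le C$. In $\int\phi$ we substitute $y=\sqrt h\,t$. By \eqref{eq:sublevel}, the region $t\ge T$ contributes $O(1/T)$. Since $b/\sqrt h\to\infty$ as $\nu\to0$, we get, uniformly in $h$,
\[
 \int\phi\dd x\to\int_{\Gamma_0}\int_0^\infty\Phi'\big(t^2\tau/2\big)\dd t\dd s
 =\int_{\{\tau>0\}}\frac{\dd s}{\sqrt\tau}\int_1^2\frac{\Phi(t)}{(2t)^{3/2}}\dd t>0 .
\]
Hence $\nu\int_\Sigma|\nabla a|^2\ge c$. The sets $\Sigma$ for different dyadic values of $h$ are disjoint, and there are at least $c\ln\Pe$ such values. This proves the claim.

\medskip\noindent\textbf{The case that $\tau(s_0)=\tau'(s_0)=0$ for some $s_0$:}
We fix $b$ as in Lemma~\ref{lem:regular} and take $h:=\nu^{1/2}$. The lemma gives $|\Sigma'|\le Ch$. Integration by parts gives
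\[
 \int_\Sigma\zeta^2|\nabla\psi|^2=-\int_U\min\{(\psi-h)_+,h\}\,\nabla\cdot(\zeta^2\nabla\psi)\le Ch,
\]
so again $\mathcal M\le C$. Let $\mathcal V_\pm(t):=|\{0<\pm\psi<t,\ y<b\}|$. From $|\psi|\le Cy^2((s-s_0)^2+y)$ we get
\[
 \mathcal V_+(t)+\mathcal V_-(t)\ge c\int_{t^{1/2}}^{ct^{1/3}}\frac{\sqrt t}{y}\dd y\ge c\sqrt t\,|\ln t|
\]
for small $t$. The volume of the members of a bounded subanalytic family is a polynomial in globally subanalytic functions of the parameter and their logarithms \cite{CLR}. By Puiseux expansion, each $\mathcal V_\pm$ either vanishes near $t=0$ or is asymptotic to $ct^\beta|\ln t|^l$ with $\beta>0$ and an integer $l\ge0$. After a change of sign we therefore have $\mathcal V_+(t)\ge c\sqrt t\,|\ln t|$, with $0<\beta\le1/2$. Since $-\int\Phi''t^\beta=\beta(1-\beta)\int\Phi\,t^{\beta-2}>0$, it follows that
\[
 \int\phi\dd x=-h^{-1/2}\int_1^2\Phi''(t)\,\mathcal V_+(ht)\dd t+O(h^{1/2})\ge c\,h^{-1/2}\mathcal V_+(h)\ge c\ln\Pe .
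\]
Now \eqref{eq:test} gives the stronger bound $\nu\int_U|\nabla a|^2\ge c(\ln\Pe)^2$.
\end{proof}

Under \ref{H} only the first case occurs. By compactness, its constants are uniform in $e$, so
\begin{equation}\label{eq:uniformlower}
 \cD(e,\Pe)\ge c\ln\Pe\qquad\text{for all }e\in\Sph .
\end{equation}

\section{The fluid problem}\label{sec:fluid}

\subsection{Properties of the stream map}

Let $J:=\det\nabla\Psi$. By \eqref{eq:bracket},
\begin{equation}\label{eq:straight}
 (u_e\cdot\nabla)\Psi=Je,\qquad J=\det(u_e,u_{e^\perp})\qquad\text{for }e\in\Sph.
\end{equation}
Near $\Gamma_j$ we have $\Psi-z^j=y^2M(s,y)$ with $M$ smooth. With $\sigma:=2M(\cdot,0)$ we get
\[
 \tau_e=e^\perp\cdot\sigma,\qquad |J|=\tfrac12y^3\,|\det(\sigma,\sigma')+O(y)| .
\]
Hence \ref{H} says that $J\ne0$ in $Y_f$ and $\det(\sigma,\sigma')\ne0$ on $\Gamma$. Equivalently,
\begin{equation}\label{eq:J}
 |J|\ge c\operatorname{dist}(\cdot,\Gamma)^3\qquad\text{in }Y_f .
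\end{equation}
As $Y_f$ is connected and $\int_YJ=1$, we then have $J>0$. We write $z=\Psi(x)$, denote by $r$ the distance from $z$ to the nearest point $z^j$, and set
\[
 \rho(z):=\frac1{J(x)},\qquad A(z):=\frac{\nabla\Psi(x)\nabla\Psi(x)^\top}{J(x)} .
\]

\begin{lemma}\label{lem:map}
Assume \ref{H}. The points $z^j$ are distinct in $Y$, and $\Psi$ is a diffeomorphism from $Y_f$ onto $Y\setminus\{z^1,\dots,z^N\}$. The map $\sigma/|\sigma|\colon\Gamma_j\to\Sph$ is a diffeomorphism. We have $|A|=|A^{-1}|\le Cr^{-1/2}$. Near $z^j$ we have $y\asymp r^{1/2}$ and, for all $i\ge0$,
\begin{equation}\label{eq:symbol}
 |\nabla_z^iy|\le C_ir^{1/2-i},\qquad |\nabla_z^i(\rho(z)-\rho_j(z-z^j))|\le C_ir^{-1-i},
\end{equation}
where $\rho_j\in C^\infty(\R^2\setminus\{0\})$ is positively homogeneous of degree $-3/2$. For every $e\in\Sph$,
\begin{equation}\label{eq:delay}
 T_j(z_2):=\int_\R\rho_j(z)\dd z_1=\frac{I_{j,\pm}(e)}{\sqrt{2|z_2|}}\qquad\text{for }\pm z_2>0 .
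\end{equation}
\end{lemma}

\begin{proof}
The map $\Psi\colon Y\to Y$ has degree one. Every point other than the $z^j$ is a regular value, with $J>0$ at all its preimages. Hence it has exactly one preimage.

Let $(r,\vartheta)$ be polar coordinates at $z^j$. Since $\det(\sigma,\sigma')\ne0$, the map
\[
 (s,y)\mapsto(\vartheta,\sqrt r)=(\arg M,\,y|M|^{1/2})
\]
is a local diffeomorphism up to $y=0$, and its restriction to $y=0$ is a covering of the circle. So every thin collar of $\Gamma_j$ covers a punctured neighbourhood of $z^j$. By uniqueness of preimages, the covering has one sheet, the $z^j$ are distinct, and no point of $Y_f$ is mapped to $z^j$.

It follows that $r^{-1/2}y$ and $r^{3/2}\rho$ are smooth positive functions of $(\vartheta,\sqrt r)$. Freezing the second one at $\sqrt r=0$ defines $\rho_j$ and gives \eqref{eq:symbol}. The bound for $A$ follows from $|\nabla\Psi|\le Cy$ and $\det A=1$. Finally, $\rho_j\dd z$ is the image of $\dd s\dd y$ under $(s,y)\mapsto y^2\sigma(s)/2$. Thus $T_j\dd z_2$ is its image under $(s,y)\mapsto y^2\tau_e(s)/2$, which is \eqref{eq:delay}.
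\end{proof}

By a change of variables, the numbers $\hat\rho(k)$ in \eqref{eq:S} are the Fourier coefficients of $\rho$, and $\bA=\int_YA_{22}\dd z$. Let $\hat\rho_j$ be the Fourier transform of $\rho_j$ on $\R^2$. It is smooth away from the origin and positively homogeneous of degree $-1/2$.

\begin{lemma}\label{lem:fourier}
For $k\in\Lambda$, $e\in\Sph$ and $t\ne0$ we have
\[
 \hat\rho(k)=\sum_j\ee^{-\ii k\cdot z^j}\hat\rho_j(k)+O(|k|^{-1}),\qquad
 \sum_j|\hat\rho_j(te^\perp)|^2=\frac{2\pi\kappa(e)}{|t|}.
\]
In particular, $|\hat\rho(k)|\le C|k|^{-1/2}$, and $\kappa$ is smooth, even and positive.
\end{lemma}

\begin{proof}
We subtract from $\rho$ the functions $\rho_j(\cdot-z^j)$, cut off smoothly at a fixed small radius. The cut-off changes $\hat\rho_j$ by a function which decreases rapidly at infinity. We split the remainder smoothly at $r=1/|k|$ and integrate by parts twice in the outer part. By \eqref{eq:symbol}, both parts contribute $O(|k|^{-1})$.

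Letting the radius of the cut-off tend to infinity in Fubini's theorem, we find $\hat\rho_j(te^\perp)=\hat T_j(t)$. For $t>0$, formula \eqref{eq:delay} gives
\[
 \hat T_j(t)=\sqrt{\pi/(2t)}\,\big(I_{j,+}\ee^{-\ii\pi/4}+I_{j,-}\ee^{\ii\pi/4}\big).
\]
Its squared modulus is $\pi(I_{j,+}^2+I_{j,-}^2)/(2t)$. The case $t<0$ follows by complex conjugation.
\end{proof}

\subsection{The case of small circular inclusions}

\begin{proof}[Proof of Proposition~\ref{prop:discs}]
Let $R$ be the radius and $\lambda:=\ln(1/R)$. We construct a matrix $\mathsf W$ whose columns are periodic no-slip Stokes flows with constant forces, and which satisfies $\det\mathsf W\ge c_R\operatorname{dist}(\cdot,\Gamma)^3$. Then $\det\mathsf W$ is a non-zero constant multiple of $J$, and \eqref{eq:J} follows.

Let $\mathsf G$ be $4\pi$ times the periodic Stokeslet \cite{Hasimoto}. Its columns are Stokes flows with constant force in $Y\setminus\{0\}$. Near $0$ it differs from $-\ln|x|\,\mathrm{Id}+x\otimes x/|x|^2$ by a smooth divergence-free matrix. For $\mathsf G_R:=\mathsf G+\frac14R^2\Delta\mathsf G$, a direct computation gives
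\[
 \mathsf G_R(x)=(\lambda+\tfrac12)\mathrm{Id}-\mathsf U(x/R)+\mathsf H_R(x)
\]
near $0$, where $\mathsf H_R$ is divergence-free and smooth, uniformly in $R$. Here $\mathsf U(\xi)$ is the symmetric matrix with eigenvectors $\xi$, $\xi^\perp$ and eigenvalues
\[
 \ln\varrho-\frac12+\frac1{2\varrho^2},\qquad \ln\varrho+\frac12-\frac1{2\varrho^2},\qquad\varrho:=|\xi| .
\]
Both eigenvalues increase for $\varrho>1$. At $\varrho=1$ they vanish exactly to second and first order, respectively.

For constant matrices $\mathsf F_j$ we put $\mathsf V:=\lambda\,\mathrm{Id}-\sum_j\mathsf G_R(\cdot-x^j)\mathsf F_j$. Near $x^j$ we have
\[
 \mathsf V(x)=\mathsf U((x-x^j)/R)\,\mathsf F_j+\mathsf r_j(x)
\]
with $\mathsf r_j$ smooth and divergence-free. The conditions $\mathsf r_j(x^j)=0$ form a linear system $\lambda\mathsf F_j+O(\max_i|\mathsf F_i|)=\lambda\,\mathrm{Id}$. Its solution satisfies $\mathsf F_j=\mathrm{Id}+O(1/\lambda)$. With this choice, the derivatives of $\mathsf r_j$ are bounded uniformly in $R$.

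Let $\mathsf V'$ be the force-free periodic Stokes flow with boundary values $\mathsf r_j$ on the circles. It minimizes the Dirichlet integral among divergence-free fields with these values. Cutting off the stream functions of $\mathsf r_j$ at radius $2R$ gives a competitor, so $\|\nabla\mathsf V'\|\le CR$. The rescaled interior and boundary estimates for the Stokes system show that $\mathsf V'(x^j+R\,\cdot)=O(R)$ in $C^3(\{1\le\varrho\le2\})$, and that $|\nabla\mathsf V'(x)|\le CR/\min_j|x-x^j|$. In particular, $|\mathsf V'|\le CR\lambda$.

We set $\mathsf W:=\mathsf V-\mathsf V'$ and let $R\to0$. On $\{1\le\varrho\le2\}$, the rescaled matrix converges to $\mathsf U$ in $C^3$. The tangential components of its columns vanish on the circle, and the normal components vanish there to second order. Hence $\det\mathsf W/(\varrho-1)^3$ converges uniformly to a positive continuous function. For $2R\le|x-x^j|\le\delta$ the matrix $\mathsf U^{-1}$ is bounded, so $\mathsf W=\mathsf U(\mathsf F_j+O(\delta+R\lambda))$ has positive determinant if $\delta$ is small and fixed. In the rest of the cell, $\mathsf W=\lambda\,\mathrm{Id}+O(1)$. This proves the required bound.
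\end{proof}

\section{The transport problem}\label{sec:transport}

Throughout this section we assume \ref{H}, and we put
\[
 h_0:=\nu^{2/3},\qquad h:=\nu^{1/2}.
\]

\subsection{A priori estimates}\label{sec:apriori}

For periodic $w,v\in H^1(Y_f)$ and $G\in L^2(Y_f)^2$ we define
\[
 \langle Lw,v\rangle:=\int_{Y_f}\nu\nabla w\cdot\nabla v+(u\cdot\nabla w)v\dd x,\qquad
 \langle\Div G,v\rangle:=-\int_{Y_f}G\cdot\nabla v\dd x,
\]
and $\|w\|_\nu:=\nu^{1/2}\|\nabla w\|$. By the Lax--Milgram lemma, every functional $f$ which vanishes on constants equals $Lw$ for some $w$, unique up to a constant. We put $\|f\|_*:=\|w\|_\nu$. This is a norm.

\begin{lemma}\label{lem:norm}
We have $\cD^{1/2}=\|1-\theta J\|_*+O(\nu^{1/2})$, and
\begin{equation}\label{eq:norm}
 \|\Div G\|_*\le\nu^{-1/2}\|G\|,\qquad \|u\cdot\nabla\phi\|_*\le2\|\phi\|_\nu .
\end{equation}
If $u\cdot\nabla\phi=\Div G$, then $|\langle f,\phi\rangle|\le\|f\|_*\big(\|\phi\|_\nu+\nu^{-1/2}\|G\|\big)$.
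\end{lemma}

\begin{proof}
The advective term is antisymmetric, so $\langle Lw,w\rangle=\|w\|_\nu^2$. This gives the first inequality in \eqref{eq:norm}. The second follows from $u\cdot\nabla\phi=L\phi+\nu\Div\nabla\phi$. If $u\cdot\nabla\phi=\Div G$, then $\langle Lw,\phi\rangle=\int(\nu\nabla\phi+G)\cdot\nabla w$, which gives the last claim. Finally, $a-\theta e\cdot\Psi$ is periodic, and by \eqref{eq:straight} its image under $L$ is $1-\theta J+\nu\theta\Div\nabla(e\cdot\Psi)$.
\end{proof}

We also use the lemma in the variable $z$. A source $f(x)$ then corresponds to the density $F=\rho f$, and $u\cdot\nabla w$ corresponds to $\partial_1w$. Moreover,
\[
 \|w\|_\nu^2=\nu\int_YA\nabla w\cdot\nabla w\dd z,\qquad Lw=\partial_1w-\nu\nabla\cdot(A\nabla w).
\]
Here $\nabla\cdot G$ stands for the functional $v\mapsto-\int_YG\cdot\nabla_zv\dd z$, and $\|G\|$ in the lemma has to be replaced by $\|A^{-1/2}G\|_{L^2(Y)}$. For smooth $G$, this functional is given by the classical divergence. Indeed, it suffices to test with $v\in C^1(\overline{Y_f})$, and then no boundary term arises at the points $z^j$.

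The weight $|A|$ is unbounded, but it is integrable along lines. For a function $b\ge0$ on $Y$ let $[b]$ be the supremum of its $L^{3/2}$-norms on all line segments of length one. Lemma~\ref{lem:map} gives
\begin{equation}\label{eq:weight}
 [\,|A|\,]\le C,\qquad [\,|A|\mathbf 1_{\{r<\delta\}}]\le C\delta^{1/6}.
\end{equation}

\begin{lemma}\label{lem:weight}
For smooth $v$ on $Y$ we have $\int_Yb|v|^2\dd z\le C[b]\sum_k(1+|k_1|)^{2/3}|\hat v(k)|^2$.
\end{lemma}

\begin{proof}
Let $v_z(t):=v(z+te)$. H\"older's inequality and the embedding $H^{1/3}(0,1)\subset L^6(0,1)$ give
\[
 \int_0^1(b|v|^2)(z+te)\dd t\le C[b]\Big(\int_0^1|v_z|^2\dd t+\int_0^1\!\!\int_0^1\frac{|v_z(t)-v_z(t')|^2}{|t-t'|^{5/3}}\dd t\dd t'\Big).
\]
We integrate over $z\in Y$ and apply Parseval's identity.
\end{proof}

Next we split the source according to the distance from the grains. Let $\omega\in C_0^\infty([0,1))$ be equal to one near $0$, with $\int_0^1\omega\dd t=\int_0^1t\omega\dd t=0$. We put $\omega_h:=\omega(y/\sqrt h)$, and define $\omega_{h_0}$ in the same way. Since $\mathfrak j$ is affine in $y$,
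\begin{equation}\label{eq:mean}
 \int\omega_h\,\mathfrak j\dd y=\int\omega_{h_0}\,\mathfrak j\dd y=0\qquad\text{for every }s .
\end{equation}
We write
\begin{equation}\label{eq:split}
 1-\theta J=f_0+f_1+f_2,\qquad f_0:=\omega_{h_0},\quad f_1:=\omega_h-\omega_{h_0},\quad f_2:=1-\omega_h-\theta J .
\end{equation}
By \eqref{eq:mean} and integration by parts in $y$, we have $|\int f_0v|\le Ch_0^{3/4}\|\nabla v\|=C\|v\|_\nu$. Therefore
\begin{equation}\label{eq:f0}
 \|f_0\|_*\le C .
\end{equation}

\subsection{The boundary layer and the wake}

\begin{proposition}\label{prop:wake}
Let $\delta>0$ be small. For $\nu\le\nu_0(\delta)$ there is $w_1\in H^1(Y_f)$ with support in $\{r<\delta\}$ such that
\[
 \|f_1-Lw_1\|_*\le C_\delta,\qquad \Big|\,\|w_1\|_\nu-\Big(\frac\kappa6\ln\Pe\Big)^{1/2}\Big|\le C_\delta .
\]
\end{proposition}

\begin{proof}
The contributions of different grains will have disjoint supports, so we consider one grain. We assume $z^j=0$, so that $z_2=\psi=y^2m$, and we work in $\{r<\delta\}$. Constants may depend on $\delta$. We abbreviate $d:=|\psi|+h_0$.

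\medskip\noindent\textbf{Step 1: The solution without diffusion.}
The density $F_1:=\rho f_1$ is supported in $\{ch_0\le r\le C_0h\}$ and has integral zero. By \eqref{eq:symbol}, $|\nabla_z^iF_1|\le C(r+h_0)^{-3/2-i}$. We extend it by zero to the plane and put
\[
 w_0(z):=\int_{-\infty}^{z_1}F_1(t,z_2)\dd t,\qquad g(z_2):=\int_\R F_1(t,z_2)\dd t .
\]
Then $u\cdot\nabla w_0=f_1$. The function $g$ is supported in $[-C_0h,C_0h]$, has integral zero, and satisfies $|g^{(i)}|\le Cd^{-1/2-i}$. The gradient $\nabla_zw_0$ in $\{z_1<0\}$ and the gradient $\nabla_z(w_0-g)$ in $\{z_1>0\}$ are bounded by $C(r+h_0)^{-3/2}$. Hence
\begin{equation}\label{eq:inviscid}
 \nu\int_{\{z_1<0\}}|\nabla w_0|^2\dd x+\nu\int_{\{z_1>0\}}|\nabla(w_0-g)|^2\dd x
 \le C\nu\int\frac{r^{-1/2}\dd z}{(r+h_0)^3}\le C\nu h_0^{-3/2}=C .
\end{equation}
On a line with $Ch_0\le|z_2|\le h$, the difference $F_1-\rho_j$ is $O(r^{-1})$ for $r\le ch$ and $O(r^{-3/2})$ elsewhere. Thus $g=T_j+O(h^{-1/2})$ in this range, and \eqref{eq:delay} yields
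\begin{equation}\label{eq:g2}
 \int f_1w_0\dd x=\frac12\int_\R g^2\dd z_2=\frac14\big(I_{j,+}^2+I_{j,-}^2\big)\ln\frac h{h_0}+O(1),\qquad \ln\frac h{h_0}=\frac16\ln\Pe .
\end{equation}

\medskip\noindent\textbf{Step 2: Diffusion of the profile $g$.}
Let $V(t,\psi)$ solve $V_t=\nu V_{\psi\psi}$ on the line, with $V(0,\psi)=\int_{-\infty}^\psi g$. For all $t\ge0$,
\[
 |V|\le Ch^{1/2},\qquad|\partial_\psi^{i+1}V|\le Cd^{-1/2-i}\quad(i=0,1,2).
\]
The first bound, and the second one for $|\psi|\le h_0$, follow from the maximum principle. For $|\psi|>h_0$ we split $g$ with the cut-off $\zeta(4\,\cdot/\psi)$. The outer part has $i$-th derivative bounded by $C|\psi|^{-1/2-i}$. The inner part has $L^1$-norm at most $C|\psi|^{1/2}$, and the $i$-th derivative of the heat kernel is at most $C|\psi|^{-1-i}$ at distances larger than $|\psi|/2$.

For a number $t_0=t_0(\delta)>0$ to be chosen, we put
\[
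 \tilde V:=\zeta(t/t_0)\,\zeta\big(\psi/(2C_0h)\big)V,\qquad W:=\tilde V_\psi,\qquad \mathcal R:=\tilde V_t-\nu W_\psi .
\]
These functions vanish for $t\ge2t_0$ and for $|\psi|\ge4C_0h$, and $W(0,\cdot)=g$. Using $\nu=h^2$, we get
\begin{equation}\label{eq:W}
 |W_\psi|\le Cd^{-3/2},\qquad|W_t|\le C\nu d^{-5/2},\qquad|\mathcal R|\le Ch^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: The coordinate along the wake.}
By Lemma~\ref{lem:map}, $\tau_e$ has exactly two zeros on $\Gamma_j$, and $e\cdot\sigma$ has opposite signs there. Let $x_*$ be the zero with $e\cdot\sigma>0$. Near $x_*$, the set $\{m=0\}$ is a smooth curve transversal to $\Gamma_j$, along which the fluid leaves the grain. Let $l$ be the arc length on this curve, measured from $x_*$ into the fluid, and let $n$ be the signed distance to the curve. We use $(l,n)$ as coordinates. For small $c_0>0$ we have in the cone $\cC:=\{|n|<2c_0l\}$
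\[
 y\asymp l,\qquad z_1\asymp r\asymp l^2,\qquad|\psi|\asymp l^2|n|,\qquad|\nabla u|\le Cl .
\]
We also have
\begin{equation}\label{eq:outside}
 |m|\ge cy\qquad\text{in }\{z_1>0\}\setminus\cC .
\end{equation}
Indeed, a point with $z_1>0$ and $|m|<cy$ is close to $x_*$. There $|n|\asymp|m|$ and $y\le C(l_++|n|)$, so the point lies in $\cC$ if $c$ is small. We define
\[
 \gamma:=\zeta\Big(\frac n{c_0l}\Big)\int_0^l|u(l',0)|\dd l'\quad\text{in }\cC,\qquad\gamma:=0\quad\text{outside }\cC .
\]
Since $|u(l,0)|=y^2|\nabla m|\asymp l^2$, we have $|\nabla^i\gamma|\le Cl^{3-i}$ for $i\le2$. On the axis $n=0$ we have $\nabla\gamma=u$. Therefore
\begin{equation}\label{eq:gamma}
 |\nabla\gamma-u|\le Cl|n|\qquad\text{in }\cC .
\end{equation}

\medskip\noindent\textbf{Step 4: The corrector and its residual.}
We set
\[
 w_1:=w_0-g(\psi)+W(\gamma,\psi),\qquad G:=\tilde V_t(\gamma,\psi)\nabla^\perp\gamma-\nu\nabla w_1 .
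\]
Both vanish for $|\psi|\ge4C_0h$. Consider a point with $|\psi|<4C_0h$ and $\delta/2<r<\delta$. If $z_1<0$, then $w_0=\gamma=0$ near this point. If $z_1>0$, then $w_0=g$ and $\gamma>2t_0$, provided $t_0$ is a small multiple of $\delta^{3/2}$. So $w_1$ and $G$ vanish for $r>\delta/2$, and we extend them by zero. By \eqref{eq:bracket},
\[
 u\cdot\nabla w_1=f_1+W_t\,u\cdot\nabla\gamma=f_1+\nabla\cdot\big(\tilde V_t(\gamma,\psi)\nabla^\perp\gamma\big).
\]
As $\nabla\gamma=0$ on $\Gamma_j$, this means $Lw_1-f_1=\Div G$. We claim that
\begin{equation}\label{eq:G}
 \nu^{-1}\|G\|^2\le C .
\end{equation}
In $\cC$ we have
\[
 G=\nu W_\psi(\nabla\gamma-u)^\perp+\mathcal R\nabla^\perp\gamma-\nu W_t\nabla\gamma-\nu\nabla(w_0-g).
\]
The last term is covered by \eqref{eq:inviscid}. For the others we use the variable $q:=l^2n$. It satisfies $|q|\asymp|\psi|$ and $l\ge c|q|^{1/3}$, and $\dd x\asymp l^{-2}\dd l\dd q$. By \eqref{eq:W} and \eqref{eq:gamma}, their contribution to \eqref{eq:G} is at most
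\[
 C\int_{|q|\le Ch}\int_{c|q|^{1/3}}^1\Big(\frac{\nu q^2}{d^3l^4}+\frac{hl^2}\nu+\frac{\nu^3l^2}{d^5}\Big)\dd l\dd q
 \le C\Big(\frac\nu{h_0}+\frac{h^2}\nu+\frac{\nu^3}{h_0^4}\Big)\le C .
\]
Outside $\cC$ we have $G=-\nu\nabla w_0$. In view of \eqref{eq:inviscid}, it remains to estimate $g'(\psi)\nabla\psi$ in $\{z_1>0\}\setminus\cC$. There \eqref{eq:outside} gives $|\nabla\psi|\le Cy|m|\le C|z_2|r^{-1/2}$. Hence
\[
 \nu\int_{\{z_1>0\}\setminus\cC}|g'|^2|\nabla\psi|^2\dd x\le C\nu\int\frac{z_2^2}{d^3r^{5/2}}\dd z\le C\nu\int_\R d^{-5/2}\dd z_2\le C .
\]
This proves \eqref{eq:G}, and \eqref{eq:norm} gives the first assertion.

\medskip\noindent\textbf{Step 5: The energy.}
By \eqref{eq:G}, $\|w_1\|_\nu^2=\langle Lw_1,w_1\rangle=\int f_1w_1\dd x+O(\|w_1\|_\nu)$. From \eqref{eq:W} and $0\le\gamma\le Cr^{3/2}$ we get $|w_1-w_0|\le C\nu r^{3/2}d^{-5/2}$, and so
\[
 \int|F_1|\,|w_1-w_0|\dd z\le C\nu h\,h_0^{-3/2}=Ch .
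\]
The second assertion now follows from \eqref{eq:g2} by summation over the grains.
\end{proof}

\subsection{The resonant part}

In this subsection all derivatives and norms refer to the variable $z$. We first reduce the smooth density $F_2:=\rho f_2=\rho(1-\omega_h)-\theta$ to modes which are almost constant along the flow. For $0<\eta\le1$ let
\[
 \Lambda_\eta:=\{k\in\Lambda:|k_1|\le\eta,\ \nu|k|^2\le\eta\},\qquad
 F^\eta:=\sum_{k\in\Lambda_\eta}\hat\rho(k)\ee^{\ii k\cdot z},\qquad
 S_\eta:=\sum_{k\in\Lambda_\eta}|\hat\rho(k)|^2P(k).
\]
We compare $L$ with the operator $L_0:=\partial_1-\nu\bA\Delta$ on $Y$.

\begin{lemma}\label{lem:reduction}
We have $\|F_2-F^\eta\|_*\le C_\eta$ and $0\le S-S_\eta\le C_\eta$. Moreover, $\|F^1\|_*^2\asymp S_1$.
\end{lemma}

\begin{proof}
Let $F$ be smooth with mean zero, and let $L_0w=F$. By \eqref{eq:norm}, \eqref{eq:weight} and Lemma~\ref{lem:weight},
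\begin{equation}\label{eq:upper}
 \|F\|_*^2\le C\nu\int_Y|A||\nabla w|^2\dd z\le C\sum_{k\in\Lambda}(1+|k_1|)^{2/3}|\hat F(k)|^2P(k).
\end{equation}
The density $\rho\omega_h$ has integral zero near each $z^j$, and $\int r\rho|\omega_h|\le Ch^{3/2}$. Further, $\|\nabla^5F_2\|_{L^1}\le Ch^{-9/2}$ by \eqref{eq:symbol}. Together with Lemma~\ref{lem:fourier}, this gives
\[
 |\hat F_2(k)-\hat\rho(k)|\le C|k|h^{3/2},\qquad|\hat F_2(k)|\le C|k|^{-1/2}(1+h|k|)^{-4}\qquad(k\in\Lambda).
\]
We apply \eqref{eq:upper} to $F_2-F^\eta$. The set $\Lambda_\eta$ has at most $C/h$ elements, and each contributes at most $Ch^3/\nu=Ch$. Outside $\Lambda_\eta$ we have $P(k)\le C_\eta\nu|k|^2(1+|k_1|)^{-2}$. These modes contribute at most
\[
 C_\eta\,\nu\sum_{k\in\Lambda}(1+|k_1|)^{-4/3}\,|k|\,(1+h|k|)^{-8}\le C_\eta\,\nu h^{-2}=C_\eta .
\]
The same sum bounds $S-S_\eta$.

The bound $\|F^1\|_*^2\le CS_1$ is a case of \eqref{eq:upper}. For the converse, we define $\phi$ and $G$ with frequencies in $\Lambda_1$ by $\hat\phi=P\hat\rho$ and $\hat G=k_1P\hat\rho\,k/|k|^2$. Then $\partial_1\phi=\nabla\cdot G$ and $\langle F^1,\phi\rangle=S_1$. By Lemma~\ref{lem:weight},
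\[
 \|\phi\|_\nu^2+\nu^{-1}\|A^{-1/2}G\|^2\le C\sum_{k\in\Lambda_1}\Big(\nu|k|^2+\frac{k_1^2}{\nu|k|^2}\Big)P^2|\hat\rho|^2\le CS_1 .
\]
The last claim of Lemma~\ref{lem:norm} gives $S_1\le C\|F^1\|_*^2$.
\end{proof}

Let $w_2$ be the solution of $L_0w_2=F^\eta$ with mean zero. Then $\nu\bA\|\nabla w_2\|^2=S_\eta$, and the definition of $\Lambda_\eta$ gives
\begin{equation}\label{eq:bernstein}
 \|\partial_1w_2\|+\|\partial_1\nabla w_2\|+\nu\|\nabla w_2\|_{H^2}\le C\eta\|\nabla w_2\| .
\end{equation}
By Lemma~\ref{lem:weight}, every derivative $v$ of $w_2$ satisfies
\begin{equation}\label{eq:band}
 \int_Yb|v|^2\dd z\le C[b]\,\|v\|^2 .
\end{equation}
The next result is the homogenization along streamlines. It allows us to replace $A$ by $\bA$.

\begin{proposition}\label{prop:homog}
For every $\eps\in(0,1)$ there is a finite set $E_\eps$ of rational directions with the following property. For every compact subset of $\Sph\setminus E_\eps$ there is $\eta>0$ such that, for all $e$ in this subset,
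\[
 \|F^\eta-Lw_2\|_*\le C\eps S_\eta^{1/2},\qquad\big|\|w_2\|_\nu^2-S_\eta\big|\le C\eps S_\eta .
\]
The constant $C$ depends only on the medium.
\end{proposition}

\begin{proof}
We cut off $A$ near the points $z^j$ and then approximate uniformly. By \eqref{eq:weight}, we obtain a symmetric matrix $B$ of trigonometric polynomials, independent of $e$, with
\[
 [\,|A-B|\,]+[\,|A^{-1/2}(A-B)|^2]\le\eps^2 .
\]
Its mean $\bar B$ satisfies $|\bar B|\le C$ and $|\bar B_{22}-\bA|\le\eps^2$. Let $E_\eps$ be the set of directions orthogonal to a non-zero frequency of $B$. On a compact subset of $\Sph\setminus E_\eps$ we can write $B=\bar B+\partial_1H$, where $H$ is symmetric and bounded in $C^2$ uniformly in $e$. Constants depending on this bound are denoted by $C_H$. We have
\[
 F^\eta-Lw_2=\nu\nabla\cdot\big((A-\bA\,\mathrm{Id})\nabla w_2\big),\qquad
 A-\bA\,\mathrm{Id}=(A-B)+(\bar B-\bA\,\mathrm{Id})+\partial_1H .
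\]
We estimate the three resulting terms in $\|\cdot\|_*$ by \eqref{eq:norm}, \eqref{eq:bernstein} and \eqref{eq:band}. The first is at most $C\eps S_\eta^{1/2}$. The second is $\nu$ times the divergence of the field
\[
 \big((\bar B_{11}-\bA)\partial_1w_2,\ 2\bar B_{12}\partial_1w_2+(\bar B_{22}-\bA)\partial_2w_2\big),
\]
so it is at most $C(\eps+\eta)S_\eta^{1/2}$. The third equals
\[
 \partial_1\big(\nu\nabla\cdot(H\nabla w_2)\big)-\nu\nabla\cdot(H\nabla\partial_1w_2),
\]
and its norm is at most $C_H\nu^{1/2}\big(\nu\|\nabla w_2\|_{H^2}+\|\partial_1\nabla w_2\|\big)\le C_H\eta S_\eta^{1/2}$.

We use the same decomposition in $\|w_2\|_\nu^2-S_\eta=\nu\int(A-\bA\,\mathrm{Id})\nabla w_2\cdot\nabla w_2$. After integration by parts in the term with $\partial_1H$, we obtain the bound $(C\eps+C_H\eta)S_\eta$. It remains to choose $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
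Lemma~\ref{lem:norm}, \eqref{eq:split}, \eqref{eq:f0}, Proposition~\ref{prop:wake} and Lemma~\ref{lem:reduction} give
\begin{equation}\label{eq:combined}
 \big|\cD^{1/2}-\|Lw_1+F^\eta\|_*\big|\le C_{\delta,\eta}.
\end{equation}
For fixed $\delta$ and $\eta=1$, this implies $|\cD^{1/2}-\|F^1\|_*|\le C(\ln\Pe)^{1/2}$. Hence $\cD\le C(\ln\Pe+S)$ and $S\le C(\cD+\ln\Pe)$. Together with \eqref{eq:uniformlower}, this proves (i).

For (ii), we take $\eta$ from Proposition~\ref{prop:homog} and $\delta\le\eps^{12}$. Then $\|Lw_1+F^\eta\|_*=\|w_1+w_2\|_\nu+O(\eps S_\eta^{1/2})$. The two correctors are almost orthogonal. Indeed, $w_1$ is supported in $\{r<\delta\}$, so \eqref{eq:weight} and \eqref{eq:band} yield
\[
 \Big|\nu\int_YA\nabla w_1\cdot\nabla w_2\dd z\Big|\le C\delta^{1/12}\|w_1\|_\nu S_\eta^{1/2}.
\]
For large $\Pe$ we conclude that $\|w_1+w_2\|_\nu^2=\frac16\kappa\ln\Pe+S+O(\eps(\ln\Pe+S))$. By \eqref{eq:combined}, the same holds for $\cD$. Since $\eps$ is arbitrary, (ii) follows.
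\end{proof}

\subsection{Derivation of the dispersion laws}

It remains to evaluate $S$. Let $K_0:=\Pe^{1/3}$. For $\delta\in(0,1)$, we call $(e,\Pe)$ \emph{$\delta$-non-resonant} if there is no $q\in\cQ$ with
\[
 |q_1|\le\delta K_0\qquad\text{and}\qquad|q_2|\le\delta/K_0 .
\]
This means that a wake of flux $\delta\,\Pe^{-1/3}$ meets no other grain within a distance $\delta\,\Pe^{1/3}$.

\begin{lemma}\label{lem:typical}
If $(e,\Pe)$ is $\delta$-non-resonant, then $|S-\frac16\kappa\ln\Pe|\le C_\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduction}, it suffices to consider $S_1$. On $\Lambda_1$ we have $|k|\asymp|k_2|$.

\medskip\noindent\textbf{The modes with $|k_2|\le K_0$:}
Every $k\in\Lambda$ has the form $2\pi n^\perp$ with $n\in\Z^2\setminus\{0\}\subset\cQ$. Hence the points $\tilde k:=(K_0k_1,k_2/K_0)$ have distance at least $\delta$ from each other and from the origin. Since
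\[
 |\hat\rho(k)|^2P(k)\le\frac{C\nu|k_2|}{k_1^2+\nu^2k_2^4}=\frac{C|\tilde k_2|}{\tilde k_1^2+\tilde k_2^4},
\]
the modes with $|\tilde k_2|\le1$ contribute at most $C_\delta$.

\medskip\noindent\textbf{The remaining modes:}
We use a smooth, even, non-negative dyadic partition of unity $\varphi(k_2/K)$, where $\varphi$ is supported in $\{1/2<|t|<2\}$ and $K=2^lK_0\le2\Pe^{1/2}$ with $l\ge0$. Let $P'$ be defined like $P$, with $k_2^2$ in place of $|k|^2$. Let $\mathfrak c$ be a function on $\R\setminus\{0\}$ which is positively homogeneous of degree $-1$. The Poisson summation formula and integration in $k_1$ give
\begin{equation}\label{eq:poisson}
 \sum_{k\in\Lambda}\ee^{-\ii k\cdot(z^i-z^j)}\varphi\Big(\frac{k_2}K\Big)\mathfrak c(k_2)P'(k)
 =\frac1{4\pi}\sum_{q\in z^i-z^j+\Z^2}\int_\R\varphi\Big(\frac tK\Big)\mathfrak c(t)\,\ee^{-\ii tq_2-\nu\bA t^2|q_1|}\dd t .
\end{equation}
After three integrations by parts, each integral is bounded by
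\[
 C(1+K|q_2|+\nu K^2|q_1|)^{-3}\le C(K_0/K)^3|\tilde q|^{-3},\qquad\tilde q:=(q_1/K_0,K_0q_2).
\]
For fixed $i,j$, the points $\tilde q\ne0$ again have distance at least $\delta$ from each other and from the origin. So the terms with $q\ne0$ add up to at most $C_\delta(K_0/K)^3$, which is summable over $K$. The term $q=0$ occurs only for $i=j$. In particular, for $\mathfrak c(t)=1/|t|$ we find
\begin{equation}\label{eq:block}
 \sum_{k\in\Lambda}\varphi(k_2/K)\,|k_2|^{-1}P'(k)\le C_\delta .
\end{equation}

On $\Lambda_1$, Lemma~\ref{lem:fourier} shows that
\[
 |\hat\rho(k)|^2P(k)=\Big(\sum_{i,j}\ee^{-\ii k\cdot(z^i-z^j)}\mathfrak c_{ij}(k_2)+O(|k_2|^{-3/2})\Big)P'(k),\qquad
 \mathfrak c_{ij}(t):=\hat\rho_i(te^\perp)\overline{\hat\rho_j(te^\perp)} .
\]
By \eqref{eq:block}, the error term contributes at most $C_\delta K^{-1/2}$ to each block. The boundedly many blocks affected by the constraint $|k|^2\le\Pe$ contribute at most $C_\delta$. Adding the modes with $|k_1|>1$ to the main term changes a block by at most $C\nu K^2$. All these errors have bounded sum over $K$. We can therefore apply \eqref{eq:poisson} with $\mathfrak c=\mathfrak c_{ij}$. Since $\sum_j\mathfrak c_{jj}(t)=2\pi\kappa/|t|$, we obtain
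\[
 S=\frac1{4\pi}\int_{\Pe^{1/3}\le|t|\le\Pe^{1/2}}\frac{2\pi\kappa}{|t|}\dd t+O(C_\delta)=\frac\kappa6\ln\Pe+O(C_\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:average}
For every arc $\mathcal I\subset\Sph$ we have $(\ln\Pe)^{-1}\int_{\mathcal I}S\dd e\to\frac12\int_{\mathcal I}\kappa\dd e$.
\end{lemma}

\begin{proof}
Since $S\ge0$, it suffices to prove the claim with a smooth weight $\beta(e)$ in place of the indicator function of $\mathcal I$. As a function of $e$, the kernel $|k|P(k)$ concentrates at the two directions $\pm k^\perp/|k|$. Its width is of order $\nu|k|\le\nu^{1/2}$, and $\bA$ is continuous and positive. Hence, uniformly for $|k|^2\le\Pe$,
\[
 |k|\int_{\Sph}\beta P(k)\dd e=\pi\tilde\beta(k)+o(1),\qquad\tilde\beta(k):=\beta(k^\perp/|k|)+\beta(-k^\perp/|k|).
\]
By Lemma~\ref{lem:fourier},
\[
 \int_{\Sph}\beta S\dd e=\pi\sum_{i,j}\ \sum_{k\in\Lambda,\ |k|^2\le\Pe}\ee^{-\ii k\cdot(z^i-z^j)}\,\frac{\tilde\beta(k)\hat\rho_i(k)\overline{\hat\rho_j(k)}}{|k|}+o(\ln\Pe).
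\]
The fraction is smooth and positively homogeneous of degree $-2$. For $i\ne j$ we have $z^i-z^j\notin\Z^2$, and one summation by parts shows that the inner sum is bounded. For $i=j$ we compare the sum with an integral. Up to a bounded error, the diagonal terms give
\[
 \frac\pi{4\pi^2}\,\ln\Pe^{1/2}\int_{\Sph}\big(\beta(e)+\beta(-e)\big)\,2\pi\kappa(e)\dd e=\frac12\ln\Pe\int_{\Sph}\beta\kappa\dd e .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For given $\Pe$, the directions which are not $\delta$-non-resonant have measure at most
\[
 \sum_{q\in\cQ,\ |q|\le2\delta K_0}\frac{C\delta}{K_0|q|}\le C\delta^2 .
\]
Outside this set and an arbitrarily small neighbourhood of $E_\eps$, Theorem~\ref{thm:formula}(ii) and Lemma~\ref{lem:typical} give $|\cD/\ln\Pe-\kappa/3|\le C\eps$ for large $\Pe$. This proves convergence in measure. If $\inf_{\cQ}|q||q_2|>2\delta^2$, then $e$ is irrational and $(e,\Pe)$ is $\delta$-non-resonant for all $\Pe\ge1$. The same argument then gives the pointwise limit.

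\medskip
(ii) We cover $E_\eps$ by finitely many open arcs of total length $\eps$. By Theorem~\ref{thm:formula}(i) and Lemma~\ref{lem:average}, the integral of $\cD/\ln\Pe$ over these arcs is at most $C\eps$ for large $\Pe$. On the rest of $\mathcal I$ we use Theorem~\ref{thm:formula}(ii) and Lemma~\ref{lem:average}. We obtain
\[
 \frac1{\ln\Pe}\int_{\mathcal I}\cD\dd e=\Big(\frac16+\frac12\Big)\int_{\mathcal I}\kappa\dd e+O(\eps)
\]
for large $\Pe$, which is the claim.

\medskip
(iii) We fix $e$ and use Theorem~\ref{thm:formula}(i). For $N=1$, Lemma~\ref{lem:fourier} gives $|\hat\rho(k)|^2\asymp1/|k|$ for large $k$. If $1<\mu'<\mu(e)$, there are arbitrarily large $k\in\Lambda$ with $|k_1|\le|k|^{1-\mu'}$. For $\Pe=|k|^{\mu'+1}$, this single mode gives
\[
 S\ge\frac c{\nu|k|^3}=c\,\Pe^{1-3/(\mu'+1)} .
\]
This proves the lower bound for the exponent.

For $\mu(e)=\infty$, the upper bound follows from $S\le C\,\Pe\sum_\Lambda|k|^{-3}$. Otherwise, let $\mu'>\mu(e)$ and $K_1:=\Pe^{1/(\mu'+1)}$. We estimate the block of $S_1$ with $K\le|k|<2K$. If $K\le K_1$, the values $k_1$ in the block have distance at least $cK^{1-\mu'}$ from each other and from zero. So the block is at most $C\nu K^{2\mu'-1}\le CK_1^{\mu'-2}$. If $K>K_1$, we divide the block into at most $CK/K_1$ parts, in each of which $k_2$ varies by at most $K_1$. In each part, the values $k_1$ are $cK_1^{1-\mu'}$-separated. Since $K_1^{1-\mu'}\le\nu K^2$, the sum of $P$ over a part is at most $CK_1^{\mu'-1}$. So the block is again at most $CK_1^{\mu'-2}$. Altogether,
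\[
 S\le C\,\Pe^{1-3/(\mu'+1)}\ln\Pe ,
\]
which proves the formula for the exponent.

Finally, by Khinchin's theorem, almost every $e$ has $\mu(e)=2$ and admits infinitely many $k\in\Lambda$ with $|k||k_1|\le(\ln|k|\ln\ln|k|)^{-1}$. For $\Pe=|k|^2/|k_1|$ we then have $\ln\Pe\asymp\ln|k|$ and
\[
 S\ge\frac c{|k||k_1|}\ge c\ln\Pe\,\ln\ln\Pe .
\]
This gives the last assertion.
\end{proof}

\end{document}
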